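\documentclass[11pt]{amsart}
\usepackage[text={6.1in,8.5in},centering]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{thmA}{Theorem}
\renewcommand{\thethmA}{\Alph{thmA}}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{question}[thm]{Question}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Dil}{Dil}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\MC}{MC}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\ph}{\varphi}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
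\newcommand{\RR}{\mathbb{R}}

\begin{document}
\title{The Morse landscape of a function space is semialgebraic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  Gromov asked how the topology of the space of $L$-Lipschitz maps $X \to Y$
  changes as $L$ grows. We answer this for every finite complex $X$ and every
  compact simply connected $Y$, in every degree, up to a factor
  $(\log L)^{O(\log\log L)}$ in $L$, and up to a constant factor when $Y$ is
  scalable. In each component, the space of $L$-Lipschitz maps looks like the
  product of the whole component with a sublevel set of an explicit
  semialgebraic function on a Euclidean space. It follows that the persistent
  homology has few long bars, and no long finite bars when $Y$ is a symmetric
  space. Conversely, the landscape of every integer polynomial on a sphere
  occurs among maps to $S^3 \vee S^3$.
\end{abstract}
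\maketitle

\section{Introduction}

\subsection{Background}
Let $X$ be a finite connected simplicial complex and $Y$ a compact simply connected Riemannian manifold, possibly with boundary. The sets $\Lip_L(X,Y)$ of $L$-Lipschitz maps are compact, and up to weak equivalence they exhaust the mapping space $\Map(X,Y)$. Gromov \cite{GrQHT}, \cite[7.20]{GrMS} asked for the ``Morse landscape'' of this filtration. When does a homology class of the mapping space first appear? Are there cycles of $L$-Lipschitz maps which bound, but only at a much greater height?

Block, Manin and Weinberger \cite{BMW} recast the problem as that of computing the barcode of the persistent homology $PH_*(\Lip(X,Y),\log_+\Lip)$. Up to bounded distance this barcode is a homotopy invariant of $X$ and $Y$, so the target may equally well be a finite complex. They showed that, in each degree, the finite bars have bounded length if $Y$ is a rational H-space, and likewise in the component of the constant maps if $Y$ has positive weights. In degree $0$ they proved the same for scalable two-stage targets. They also found bars of unbounded length, in degree $0$, for maps $\CC P^2 \times S^3 \to S^3 \vee S^3$.

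Here we compute the barcode in general, up to a small error. The closest earlier result of this kind is due to Berdnikov and Manin \cite{scal}. For scalable targets they describe algebraically the least Lipschitz constant in a homotopy class, that is, the lowest point of each component of the landscape.

\subsection{Main results}
The answer is phrased in terms of the Quillen model $\fg=(\LL(V),\partial)$ of $Y$. This is a free graded Lie algebra on a shifted copy $V$ of the reduced homology of $Y$. Give a generator coming from $H_k(Y)$ the \emph{weight} $k$, and let weights add under brackets. Tensoring $\fg$ with a finite-dimensional supply of differential forms on $X$, as in \S\ref{S:orbit}, gives a differential graded Lie algebra $\fh$ which is finite-dimensional in each degree. The unipotent group $U=\exp\fh^0$ acts on the real algebraic set
\[\MC(\fh)=\{x \in \fh^1 : Dx+\tfrac12[x,x]=0\},\]
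and a map $f:X \to Y$ determines an orbit $O_f$, which is diffeomorphic to a Euclidean space. This much is standard; see \cite{Berg,Laz}. Since $O_f$ is contractible, homotopy theory has no further use for it. We will see that its shape is the landscape. Writing $x_w$ for the part of $x$ of weight $w$, put
\[\lVert x \rVert=\max\bigl\{1,\max\nolimits_w \lvert x_w \rvert^{1/w}\bigr\}, \qquad O_f(L)=\{x \in O_f : \lVert x \rVert<L\}.\]

By an \emph{error function} we mean a function of $L \geq 1$ of the form
\[\theta(L)=\begin{cases}
    CL & \text{if $Y$ is scalable,} \\
    CL(\log L)^C & \text{if $Y$ is formal,} \\
    CL(\log L)^{C\log\log L} & \text{in general,}
  \end{cases}\]
where $C>1$. In such estimates $\log$ stands for $\max\{\log,1\}$. Recall that $Y$ is \emph{scalable} if its real cohomology ring can be realized by a subalgebra of its flat differential forms; symmetric spaces and wedges of spheres are examples \cite{scal}. Two persistence modules $\{M_L\}$ and $\{N_L\}$ are \emph{$\theta$-interleaved} if there are natural maps $M_L \to N_{\theta(L)}$ and $N_L \to M_{\theta(L)}$ whose composites are the structure maps. A subscript $f$ restricts attention to maps homotopic to $f$.

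\begin{thmA} \label{main:product}
  For every $X$, $Y$ and $i$ there is an error function $\theta$ such that, for
  every $f:X \to Y$ and all coefficients, the persistence modules
  \[H_i(\Lip_L(X,Y)_f) \qquad\text{and}\qquad H_i(\Map(X,Y)_f \times O_f(L))\]
  are $\theta$-interleaved.
\end{thmA}

Thus, over a field, the barcode of a component is approximately that of one semialgebraic function, repeated once for each basis element of $H_*(\Map(X,Y)_f)$. Barcodes of semialgebraic functions can be computed algorithmically \cite{BK}. They are also very constrained, and the function space inherits the constraints. Given $\theta$, call a finite bar \emph{long} if it is born at some $L$ and dies after $\theta(L)$. Births below $1$ are counted as births at $1$.

\begin{thmA} \label{main:finite}
  For every $X$, $Y$ and $i$ there are an error function $\theta$ and a
  constant $b$ such that, over any field, the barcodes of
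  $PH_i(\Lip(X,Y)_f,\Lip)$ have the following properties.
  \begin{enumerate}[(i)]
  \item Every infinite bar is born at an $L$ with $L \leq \theta(L_f)$ and
    $L_f \leq \theta(L)$, where $L_f=\inf_{x \in O_f}\lVert x \rVert$.
  \item There are at most $b\sum_{j \leq i}\dim H_j(\Map(X,Y)_f)$ long bars.
  \item Suppose that $O_{f_N}$ contains a point which depends polynomially on
    $N=1,2,\ldots$. Then every endpoint of a long bar in the component of $f_N$
    is $N^{q+o(1)}$, for one of finitely many rational numbers $q$.
  \end{enumerate}
\end{thmA}

It was left open in \cite[\S1.3]{BMW} whether their result on scalable two-stage targets extends beyond degree $0$. We show that it does for symmetric spaces. This covers the model case of maps from an arbitrary complex to an even-dimensional sphere.

\begin{thmA} \label{main:symmetric}
  Suppose that $H^*(Y;\QQ)$ is the quotient of a free graded-commutative
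  algebra by a regular sequence. Then for every $X$ and $i$ there is an error
  function for which $PH_i(\Lip(X,Y),\Lip)$ has no long bars. In particular, if
  $Y$ is a compact simply connected symmetric space, then the finite bars of
  $PH_i(\Lip(X,Y),\log_+\Lip)$ have bounded length, uniformly over all
  components.
\end{thmA}

On the other hand, semialgebraic functions cannot be replaced in Theorem \ref{main:product} by any much smaller class. Say that two filtered spaces are \emph{equivalent} if there are natural maps between their sublevel sets, in both directions, which multiply $L$ by a constant and whose composites are homotopic to the inclusions.

\begin{thmA} \label{main:universal}
  Let $P(y,\delta)$ be an integer polynomial on $\RR^{d+1} \times \RR^e$. There
  are a finite $7$-complex $X$ and a constant $C$ with the following property.
  For every $N \geq 1$ and $\delta \in [-1,1]^e$, there is a map
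  $f:X \to S^3 \vee S^3$ such that, in the range $CN \leq L \leq N^{4/3}/C$,
  the filtration $O_f(L)$ is equivalent to
  \[S^0 \times \{y \in S^d : \lvert P(y,\delta) \rvert \leq L^9/N^{12}\},\]
  with constants independent of $N$ and $\delta$. Moreover, $O_f(L)$ is empty
  for $L \leq N/C$, and contracts inside $O_f(CL)$ for $L \geq N^{4/3}$.
\end{thmA}

For example, the integral homology of any finite complex can be made to persist from height about $N$ to height about $N^{4/3}$; see Example \ref{ex:complex}.

\begin{rmk}
  The error in Theorem \ref{main:product} cannot always be a constant factor.
  Let $X=Y$ be a closed manifold which is formal but not scalable. For
  infinitely many $q$, the automorphism of $\fg$ which multiplies weight $w$ by
  $q^w$ is realized by a self-map $f$ \cite{PW}, and then $L_f=O(q)$. But
  $\Lip f \geq cq(\log q)^c$ for some $c>0$, by \cite[Theorem A]{BGM}.
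\end{rmk}

\subsection{Open questions}
Our results say nothing about bars shorter than the error, and the constants depend on the degree. This leaves several questions.

\begin{question}
  Is the error polylogarithmic for every $Y$? Does Theorem
  \ref{main:finite}(ii) hold with $\theta(L)=CL$ even when $Y$ is not scalable?
\end{question}

\begin{question}
  How do the constants grow with $i$? Is there a version of Theorem
  \ref{main:product} for nilpotent targets?
\end{question}

\subsection{Outline of the paper}
Section \ref{S:tools} fixes notation and states the geometric results we use: Manin's shadowing principle, and the efficient self-maps and nullhomotopies of \cite{scal,BGM}. In \S\ref{S:orbit} we assign to each Lipschitz map a point of its orbit. The main difficulty is to go back, since a point of $O_f(L)$ is made of forms much larger than those an $L$-Lipschitz map can produce. In \S\ref{S:reduction} we shrink such forms, relative to a subcomplex, by comparing $Y$ with a formal space at $O(\log\log L)$ different scales. Theorem \ref{main:product} is proved in \S\ref{S:product}, Theorems \ref{main:finite} and \ref{main:symmetric} in \S\ref{S:long}, and Theorem \ref{main:universal} in \S\ref{S:examples}.

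\section{Lie models and quantitative homotopy theory} \label{S:tools}

All complexes are finite and, unless stated otherwise, carry the metric in which each simplex is standard. We write $\Omega^*K$ for Whitney's flat forms on $K$; these are bounded forms with bounded differential, and they pull back along Lipschitz maps \cite[\S2]{scal}. The sup norm is denoted $\lvert\,\cdot\,\rvert$. The \emph{slices} of a map or form on $Z \times K$ are its restrictions to the sets $\{z\} \times K$, written with a subscript $z$.

Constants $C$ and error functions $\theta$ may change from line to line. They depend on $Y$ and on a bound $m$ for the dimensions involved. Outside this section and \S\ref{S:reduction} they also depend on $X$. They never depend on $f$ or $L$. Note that a composite of error functions is bounded by an error function.

\subsection{Weights}
Our reference for Lie models is \cite[\S\S22--24]{FHT}. The minimal Lie model $\fg=(\LL(V),\partial)$ of $Y$ is defined over $\QQ$, and we tensor it with $\RR$. We use cohomological degrees, so that $V^{1-k}=H_k(Y;\RR)$ for $k \geq 2$ and $H^{1-k}(\fg)=\pi_k(Y) \otimes \RR$. Write $\LL^\ell$ for the span of the brackets of length $\ell$. A bracket of length $\ell$ and weight $w$ has degree $\ell-w$.

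By minimality, $\partial$ strictly increases length. Let $\partial_0$ be the part which increases it by exactly $1$. Comparing degrees shows that
\begin{equation} \label{eq:weights}
  \partial_0 \text{ preserves weight, and } \partial-\partial_0 \text{ strictly increases it.}
\end{equation}
The algebra $\fg_0=(\LL(V),\partial_0)$ is the Lie model of a formal finite complex $Y_0$, which we thicken to a manifold. If $Y$ is formal, we choose $\partial=\partial_0$ and $Y_0=Y$. Multiplying weight $w$ by $t^w$ defines an endomorphism $\rho_t$ of $\fg_0$. The view of $Y$ as a perturbation of $Y_0$ goes back to Halperin and Stasheff \cite{HS}.

\subsection{Maurer--Cartan elements}
Give $\Omega^*K \otimes \fg$ the differential $D=d+\partial$, with the usual signs. An \emph{MC element} on $K$ is a $\ph$ of total degree $1$ with
\[D\ph+\tfrac12[\ph,\ph]=0.\]
Its component $\ph_{w,\ell}$ of weight $w$ and length $\ell$ consists of forms of degree
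\[p=w-\ell+1 \geq \ell+1,\]
so only boundedly many components are nonzero. A \emph{homotopy} is an MC element on $[0,1] \times K$. It is \emph{relative to $K'$} if its restriction to $[0,1] \times K'$ is pulled back from $K'$.

An MC element is the same thing as a DGA homomorphism $C^*(\fg) \to \Omega^*K$ from the Chevalley--Eilenberg algebra. This algebra is a Sullivan model of $Y$. It therefore splits as $\mathcal M_Y \otimes \Lambda(T \oplus dT)$, with $\mathcal M_Y$ minimal \cite[Theorem 14.9]{FHT}. Let $\omega$ be the MC element on $Y$ given by the composite $C^*(\fg) \to \mathcal M_Y \to \Omega^*Y$. This is a formal connection in the sense of Chen \cite{Chen}. We use the same letter for the corresponding element on $Y_0$.

The \emph{gauge group} of $K$ is the nilpotent group of all $e^\lambda$, with $\lambda$ of total degree $0$. It acts on MC elements by
\begin{equation} \label{eq:gauge}
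  e^\lambda \cdot \ph=e^{\ad\lambda}\ph-\frac{e^{\ad\lambda}-1}{\ad\lambda}(D\lambda).
\end{equation}
If $\lambda$ has length $\ell$, this subtracts $d\lambda$ in length $\ell$ and changes nothing in shorter lengths. Applying $e^{t\lambda}$ on $[0,1] \times K$ gives a homotopy from $\ph$ to $e^\lambda\cdot\ph$, relative to any subcomplex on which $\lambda$ vanishes.

We need two measures of size, the \emph{weighted norm} and the \emph{dilatation}:
\[\lVert\xi\rVert=\max_w\bigl\{1,\lvert\xi_w\rvert^{1/w},\lvert d\xi_w\rvert^{1/w}\bigr\}, \qquad \Dil\ph=\max_{w,\ell}\bigl\{1,\lvert\ph_{w,\ell}\rvert^{1/p}\bigr\}.\]
For MC elements the terms $\lvert d\ph_w\rvert$ may be dropped at the cost of a constant, by \eqref{eq:weights} and the MC equation. In particular $\lVert\ph\rVert \leq C\Dil\ph$. If $F:K \to Y$ is $L$-Lipschitz and $L \geq 1$, then $\Dil(F^*\omega) \leq CL$. Since brackets add weights and $\partial$ does not lower them,
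\begin{equation} \label{eq:bounds}
  \lVert e^\lambda\cdot\ph \rVert \leq C\max\{\lVert\lambda\rVert,\lVert\ph\rVert\}, \qquad
  \lVert\log(e^\lambda e^\mu)\rVert \leq C\max\{\lVert\lambda\rVert,\lVert\mu\rVert\}.
\end{equation}

\begin{lem} \label{lem:htpy}
  Let $\Phi$ be a homotopy starting at $\ph$. Then $\Phi=e^\mu\cdot\ph$ on
  $[0,1] \times K$, where $\lVert\mu\rVert \leq C\lVert\Phi\rVert$. In
  particular, every MC element $\ph$ on a simplex is $e^\mu\cdot 0$ with
  $\lVert\mu\rVert \leq C\lVert\ph\rVert$.
\end{lem}
\begin{proof}
  Suppose that $\Phi$ agrees with the pullback of $\ph$ in lengths less than
  $\ell$. By the MC equation, their difference in length $\ell$ is $d$-closed,
  and it vanishes at $t=0$. So it equals $d\lambda$, where $\lambda$ is its
  integral from $0$ to $t$. Replace $\Phi$ by $e^\lambda\cdot\Phi$ and continue,
  using \eqref{eq:bounds}. For the last statement, pull $\ph$ back along a
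  contraction of the simplex.
\end{proof}

\subsection{The shadowing principle}
This is our way of passing from forms to maps.

\begin{thm}[{Manin \cite[Theorem 4.1]{PCDF}}] \label{thm:shadow}
  Let $(K,K')$ be a simplicial pair, $F:K \to Y$ a Lipschitz map which is
  $L$-Lipschitz on $K'$, and $\ph$ an MC element with $\Dil\ph \leq L$ which is
  homotopic to $F^*\omega$ relative to $K'$. Then $F$ is homotopic relative to
  $K'$ to a $CL$-Lipschitz map $F'$, and there is a homotopy relative to $K'$
  from $\ph$ to $F'^*\omega$ of dilatation at most $CL$. Here $C$ depends only
  on $Y$ and $\dim K$.
\end{thm}

The original concerns homomorphisms out of $\mathcal M_Y$; see \cite[\S6]{scal} for flat forms. To deduce the version above, first contract the factor $\Lambda(T \oplus dT)$ linearly. This is a homotopy of dilatation at most $CL$ from $\ph$ to an element which factors through $\mathcal M_Y$. It is relative to $K'$ because $\omega$ kills that factor.

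\subsection{Formal spaces}
We use the following only for $Y_0$. Write $R^+$ for any quantity bounded by $CR(\log R)^C$, or by $CR$ if $Y_0$ is scalable.

\begin{thm}[{\cite[Theorem A]{scal}, \cite[Theorem B and \S3]{BGM}}] \label{thm:formal}
  Let $Y_0$ be a formal, simply connected compact manifold with boundary, and
  let $R \geq 1$.
  \begin{enumerate}[(i)]
  \item Every nullhomotopic $R$-Lipschitz map $S^{k-1} \to Y_0$, $k \leq m$,
    has an $R^+$-Lipschitz nullhomotopy $S^{k-1} \times [0,1] \to Y_0$.
  \item For some $q \geq R$ there is an $R^+$-Lipschitz self-map of $Y_0$ which
    induces multiplication by $q^k$ on $H_k(Y_0;\RR)$ for every $k$.
  \end{enumerate}
\end{thm}

\section{The orbit of a map} \label{S:orbit}

Call a subcomplex of $\Omega^*X$ \emph{admissible} if it is finite-dimensional and its inclusion is a quasi-isomorphism. Any finite set of forms lies in an admissible subcomplex: add their differentials, representatives of all cohomology classes, and then primitives for a basis of the superfluous classes. So we can choose admissible $A_1 \subset A_2 \subset \cdots$ with $A_\ell A_{\ell'} \subset A_{\ell+\ell'}$. Then
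\[\fh=\bigoplus\nolimits_\ell A_\ell \otimes \LL^\ell\]
is a differential graded Lie subalgebra of $\Omega^*X \otimes \fg$, finite-dimensional in each degree. Our theorems hold for any such choice. On $\fh^1$, the weighted norm agrees up to a constant with the one in the introduction, for which we use Euclidean norms so that it is semialgebraic.

The group $U=\exp\fh^0$ is unipotent and acts algebraically, so its stabilizers are connected. Hence each orbit $O=U \cdot x_0$ is an embedded submanifold diffeomorphic to a Euclidean space, and there is a smooth map $\sigma:O \to U$ with $\sigma(x) \cdot x_0=x$.

We now push MC elements into $\fh$. This is the familiar gauge fixing of deformation theory \cite{GM,Getz}, carried out in families and with bounds.

\begin{lem} \label{lem:contraction}
  Let $A$ be admissible. There are operators $\pi$ and $s$ on
  $\Omega^*(Z \times X)$, natural in the complex $Z$, such that $\pi$ is a chain
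  projection onto $\Omega^*Z \otimes A$ and
  \[ds+sd=1-\pi, \qquad s\pi=\pi s=0, \qquad sds=s.\]
  When $Z$ is a point, $\lvert\pi\alpha\rvert \leq C\lvert\alpha\rvert$ and
  $\lvert s\alpha\rvert+\lvert ds\alpha\rvert \leq C(\lvert\alpha\rvert+\lvert d\alpha\rvert)$.
\end{lem}
\begin{proof}
  Integration gives a surjective quasi-isomorphism from the real polyhedral
  chains of $X$ to the dual of $A$. Split it by a chain map and dualize. This
  gives $\pi$, as a finite sum of operators $\alpha \mapsto (\int_c\alpha)a$.

  Let $\pi_0$ be the projection to Whitney forms. Dupont \cite{Dup} (see also
  \cite[\S3]{Getz}) constructs an operator with $ds_0+s_0d=1-\pi_0$, by
  integrating along the linear contractions of simplices to their vertices and
  multiplying by fixed forms. Since $\ker\pi$ is acyclic, the restriction of
  $1-\pi$ to the finite-dimensional complex of Whitney forms equals $dh+hd$ for
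  some $h$. Then $s_1=(1-\pi)s_0+h\pi_0$ satisfies $ds_1+s_1d=1-\pi$.

  All these operators are composed of Lipschitz pullbacks, fiber integrals and
  products with fixed forms. So they are bounded, and they act naturally on
  flat forms on $Z \times X$ with the same identities. Finally, set
  $s_2=(1-\pi)s_1(1-\pi)$ and $s=s_2ds_2$.
\end{proof}

\begin{prop} \label{prop:kappa}
  There is a retraction $\kappa$ from the MC elements on $X$ to $\MC(\fh)$ with
  $\lVert\kappa(\ph)\rVert \leq C\lVert\ph\rVert$, such that the following hold
  for every MC element $\ph$ on $Z \times X$.
  \begin{enumerate}[(i)]
  \item The map $z \mapsto \kappa(\ph_z)$ is Lipschitz, and sends each
    component of $Z$ into one orbit.
  \item Let $\chi:Z \to [0,1]$ be Lipschitz and zero on a subcomplex $Z'$.
    There is a gauge transformation $g$, trivial over $Z'$, such that
    $\psi=g\cdot\ph$ satisfies
    \[\lVert\psi_z\rVert \leq C\lVert\ph_z\rVert \quad\text{and}\quad \kappa(\psi_z)=\kappa(\ph_z)\]
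    for all $z$, and $\psi_z=\kappa(\ph_z)$ wherever $\chi(z)=1$.
  \end{enumerate}
\end{prop}
\begin{proof}
  Let $\pi_\ell$ and $s_\ell$ be the operators for $A_\ell$. Suppose that $\ph$
  lies in $\Omega^*Z \otimes \fh$ in lengths less than $\ell$, and let
  $\ph_\ell$ be its part of length $\ell$. By the MC equation, $d\ph_\ell$ lies
  in $\Omega^*Z \otimes A_\ell \otimes \LL^\ell$, so $s_\ell d\ph_\ell=0$. Put
  $\lambda_\ell=s_\ell\ph_\ell$. The part of $e^{\lambda_\ell}\cdot\ph$ of
  length $\ell$ is then $\ph_\ell-ds_\ell\ph_\ell=\pi_\ell\ph_\ell$. After
  $n=\dim(Z \times X)$ such steps we reach an MC element of
  $\Omega^*Z \otimes \fh$.

  When $Z$ is a point, call the result $\kappa(\ph)$. This fixes $\MC(\fh)$
  because $s_\ell$ kills $A_\ell$, and the bound follows from \eqref{eq:bounds}.
  The procedure commutes with taking slices. So $z \mapsto \kappa(\ph_z)$ is a
  flat $0$-form, that is, a Lipschitz function. When $Z=[0,1]$, the proof of
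  Lemma \ref{lem:htpy} works inside $\Omega^*[0,1] \otimes \fh$ and shows that
  the two ends lie in one orbit. This proves (i).

  For (ii), take $g=e^{\chi_n\lambda_n} \cdots e^{\chi_1\lambda_1}$, where
  $\chi_\ell=\min\{1,\max\{0,n\chi-\ell+1\}\}$. On each slice, this performs
  some initial steps of the procedure in full and then a fraction $t$ of the
  next, say the $\ell$th. Since $s_\ell ds_\ell=s_\ell$, the procedure applied
  to the resulting slice does nothing in lengths below $\ell$ and then applies
  $e^{(1-t)\lambda_\ell}$. So it rejoins the original one.
\end{proof}

For a Lipschitz map $f:X \to Y$, abbreviate $\kappa(f^*\omega)$ to $\kappa(f)$, and define $O_f=U\cdot\kappa(f)$. By (i), this orbit depends only on the homotopy class of $f$. We have thus constructed the comparison map of Theorem \ref{main:product}:
\begin{equation} \label{eq:comparison}
  \Lip_L(X,Y)_f \to \Map(X,Y)_f \times O_f(CL), \qquad h \mapsto (h,\kappa(h)).
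\end{equation}
It takes Lipschitz families to Lipschitz families, which is all the continuity we need.

\section{From weighted norm to dilatation} \label{S:reduction}

The shadowing principle requires $\lvert\ph_{w,\ell}\rvert \leq L^{w-\ell+1}$, whereas a point of $O_f(L)$ satisfies only $\lvert\ph_{w,\ell}\rvert \leq L^w$. In this section we close the gap.

\begin{thm} \label{thm:reduction}
  Let $(K,K')$ be a simplicial pair of dimension at most $m$, and let $\ph$ be
  an MC element on $K$ with $\lVert\ph\rVert \leq L$ and
  $\Dil(\ph|_{K'}) \leq L$. Then $\ph$ is homotopic relative to $K'$ to an
  element of dilatation at most $\theta(L)$, by a homotopy whose slices have
  weighted norm at most $\theta(L)$. Here $\theta$ depends only on $Y$ and $m$.
\end{thm}

For scalable $Y$ this is close to the improved shadowing principle of \cite[Lemma 8.3]{scal}, with added control of the homotopy. We treat first a simplex and a formal target, then one scale for a general target, and then all scales.

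\subsection{Formal targets}
In this subsection all MC elements have values in $\fg_0$, and $\Delta$ is a simplex of dimension $k$, where $2 \leq k \leq m$. (In lower dimensions all MC elements vanish.) Fix a $k$-form $\vol$ of integral $1$ supported in the interior.

\begin{lem} \label{lem:difference}
  Let $\ph$ and $\psi$ be MC elements on $\Delta$ of weighted norm at most $R$
  which agree on $\partial\Delta$. Then
  \[e^\lambda\cdot\ph=\psi+\vol \otimes \alpha,\]
  where $\lambda$ vanishes on $\partial\Delta$, the element
  $\alpha \in \fg_0^{1-k}$ is a cycle, and
  $\lVert\lambda\rVert,\lVert\alpha\rVert \leq CR$.
\end{lem}
\begin{proof}
  Suppose that $\ph-\psi$ equals $\vol \otimes \sum_{j<\ell}\alpha_j$ in
  lengths less than $\ell$. The product of $\vol$ with a form of positive
  degree is zero. So subtracting the two MC equations gives, in length $\ell$,
  \[d(\ph-\psi)_\ell=\pm\vol \otimes \partial_0\alpha_{\ell-1}.\]
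  By Stokes' theorem, $\partial_0\alpha_{\ell-1}=0$. Thus $(\ph-\psi)_\ell$ is
  closed and vanishes on $\partial\Delta$. It therefore equals
  $d\lambda_\ell+\vol \otimes \alpha_\ell$, with $\lambda_\ell$ vanishing on
  $\partial\Delta$. By the coisoperimetric inequality \cite[\S2]{scal}, both
  terms can be bounded linearly in each weight. Apply $e^{\lambda_\ell}$ to
  $\ph$ and continue.
\end{proof}

If $\psi=0$ and $\ph=e^*\omega$ for a map $e:(\Delta,\partial\Delta) \to (Y_0,*)$, then $[\alpha]$ is the class of $e$ in $H^{1-k}(\fg_0)=\pi_k(Y_0) \otimes \RR$. This is the usual pairing of homotopy groups with the indecomposables of a Sullivan model.

\begin{lem} \label{lem:simplex}
  Let $\ph$ be an MC element on $\Delta$ with $\lVert\ph\rVert \leq R$ and
  $\Dil(\ph|_{\partial\Delta}) \leq R$. Then there is a $\lambda$ vanishing on
  $\partial\Delta$ with $\lVert\lambda\rVert \leq R^+$ and
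  $\Dil(e^\lambda\cdot\ph) \leq R^+$.
\end{lem}
\begin{proof}
  We first find some extension of small dilatation. The restriction
  $\ph|_{\partial\Delta}$ is homotopic to $0$. By Theorem \ref{thm:shadow}, a
  homotopy of dilatation at most $CR$ joins it to $h^*\omega$ for a
  nullhomotopic $CR$-Lipschitz map $h:\partial\Delta \to Y_0$. Place this
  homotopy on a collar of $\partial\Delta$. On a second collar, pull back
  $\omega$ along the nullhomotopy of Theorem \ref{thm:formal}(i). We get an
  extension $\psi$ of $\ph|_{\partial\Delta}$, with $\Dil\psi \leq R^+$, which
  vanishes on a fixed inner simplex $\Delta_0$. Take $\vol$ supported in
  $\Delta_0$. By Lemma \ref{lem:difference}, we may assume that
  \[\ph=\psi+\vol \otimes \alpha, \qquad \lVert\alpha\rVert \leq R^+.\]

  Next we realize $[\alpha]$ with small dilatation. Choose a basis
  $e_1,\ldots,e_n$ of $H^{1-k}(\fg_0)$ consisting of homogeneous classes, of
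  weights $w_1 \leq \cdots \leq w_n$, each represented by a fixed Lipschitz map.
  Choose also disjoint simplices $\Delta_1,\ldots,\Delta_n$ inside $\Delta_0$,
  with forms $\vol_j$ as above. We construct MC elements $\chi_j$ on $\Delta_j$,
  zero on the boundary and of dilatation at most $R^+$. Lemma
  \ref{lem:difference} makes $\chi_j$ gauge equivalent to some
  $\vol_j \otimes \beta_j$ with $\lVert\beta_j\rVert \leq R^+$, and we will
  arrange that $\sum_j[\beta_j]=[\alpha]$.

  Suppose that $[\alpha]-\sum_{i<j}[\beta_i]$ lies in the span of
  $e_j,\ldots,e_n$. Its $e_j$-coefficient $c$ satisfies
  $\lvert c \rvert^{1/w_j} \leq R^+$. Theorem \ref{thm:formal}(ii) gives an
  $R^+$-Lipschitz self-map $r$ with $q \geq \lvert c \rvert^{1/w_j}$. A Lie
  model of $r$ multiplies a generator of weight $w$ by $q^w$, up to longer
  brackets. In a fixed degree, longer brackets have higher weight. Hence
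  \[r_*e_j=q^{w_j}e_j+\text{terms of higher weight}.\]
  Put $t=\lvert c \rvert^{1/w_j}/q \leq 1$ and
  $\chi_j=\rho_t\bigl((r \circ (\pm e_j))^*\omega\bigr)$, with the sign of $c$.
  Then $\Dil\chi_j \leq R^+$, and $[\beta_j]$ is $ce_j$ plus terms of higher
  weight. This completes the induction.

  Since $\partial_0$ preserves weight,
  $\alpha-\sum_j\beta_j=\partial_0\zeta$ with $\lVert\zeta\rVert \leq R^+$.
  Choose forms $\nu_j$ supported in $\Delta_0$ with $d\nu_j=\vol-\vol_j$. The
  exponential of $\sum_j\nu_j \otimes \beta_j \pm \vol \otimes \zeta$ carries
  $\ph$ to $\psi+\sum_j\vol_j \otimes \beta_j$, since all the brackets in
  \eqref{eq:gauge} vanish for reasons of support or degree. This in turn is
  gauge equivalent to $\psi+\sum_j\chi_j$, which has dilatation at most $R^+$.
  We used boundedly many gauge transformations, each trivial on
  $\partial\Delta$ and of norm at most $R^+$, so \eqref{eq:bounds} finishes the
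  proof.
\end{proof}

\subsection{One scale}
We return to $\fg$. Say that $\ph$ is \emph{$(L,r)$-bounded} if
\[\lvert\ph_{w,\ell}\rvert \leq L^wr^{\ell-1} \qquad\text{for all }w,\ell.\]
This interpolates between a bound on the weighted norm, at $r=1$, and a bound on the dilatation, at $r=1/L$. The point of the next lemma is that, on a single simplex, a large MC element can hardly tell $\partial$ from $\partial_0$. No such comparison is available on all of $K$, where Massey products intervene.

\begin{lem} \label{lem:step}
  Let $R \geq 1$. Assume that $L \geq R^m$, or that $Y$ is formal and
  $L \geq R$. Let $\ph$ be an MC element on $K$ with $\lVert\ph\rVert \leq L$
  which is $(L,1/R)$-bounded on $K'$. Put $L'=LR^+/R$. Then there is a
  $\lambda$ vanishing on $K'$ such that $\lVert\lambda\rVert \leq L'$ and
  $e^\lambda\cdot\ph$ is $(L',1/R)$-bounded.
\end{lem}
\begin{proof}
  First let $(K,K')=(\Delta,\partial\Delta)$. The algebras $\fg$ and $\fg_0$
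  have the same gauge group; write $\cdot_0$ for its action on MC elements of
  the latter. By \eqref{eq:gauge},
  \[e^\mu\cdot 0-e^\mu\cdot_0 0=-\frac{e^{\ad\mu}-1}{\ad\mu}\bigl((\partial-\partial_0)\mu\bigr).\]
  Suppose that $\lVert\mu\rVert \leq M$ and $M \geq R^m$. By
  \eqref{eq:weights}, the $(w,\ell)$-component of this difference has size at
  most
  \begin{equation} \label{eq:perturb}
    CM^{w-1} \leq CM^wR^{1-\ell}.
  \end{equation}
  If $Y$ is formal, the difference is zero.

  By Lemma \ref{lem:htpy}, $\ph=e^\mu\cdot 0$ with $\lVert\mu\rVert \leq CL$.
  Put $\ph^0=e^\mu\cdot_0 0$. Then $\lVert\ph^0\rVert \leq CL$, and by
  \eqref{eq:perturb}, $\ph^0$ is $(CL,1/R)$-bounded on $\partial\Delta$. So
  $\rho_{R/L}\ph^0$ has weighted norm at most $CR$, and dilatation at most $CR$
  on $\partial\Delta$. Apply Lemma \ref{lem:simplex} to it and scale back by
  $\rho_{L/R}$. We get a $\lambda$ vanishing on $\partial\Delta$ such that
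  $\lVert\lambda\rVert \leq L'$ and $e^\lambda e^\mu\cdot_0 0$ is
  $(L',1/R)$-bounded. Now apply \eqref{eq:perturb} to $\log(e^\lambda e^\mu)$.
  It shows that $e^\lambda\cdot\ph=e^\lambda e^\mu\cdot 0$ is
  $(CL',1/R)$-bounded.

  For a general pair, induct on skeleta. Suppose that $\lVert\ph\rVert \leq L$
  and that $\ph$ is $(L,1/R)$-bounded on $K' \cup K^{(k-1)}$. Apply the first
  case to each $k$-simplex outside $K'$. The resulting forms, together with
  zero on $K'$, define $\lambda$ on $K' \cup K^{(k)}$. Extend it over the
  remaining simplices by radial projection and a cutoff, which multiplies its
  norm by at most $C$. By \eqref{eq:bounds}, $e^\lambda\cdot\ph$ satisfies the
  next inductive hypothesis, with $L$ multiplied by $R^+/R$. There are at most
  $m$ steps.
\end{proof}

\subsection{All scales}
The idea of improving a map one scale at a time also appears in the nullhomotopies of \cite{scal,BGM}. Here it removes the hypothesis of formality.

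\begin{proof}[Proof of Theorem \ref{thm:reduction}]
  If $Y$ is formal, apply Lemma \ref{lem:step} with $R=L$ and use the homotopy
  $e^{t\lambda}\cdot\ph$.

  In general, let $K[n]$ be the edgewise subdivision of $K$ with parameter $n$
  \cite{EG}, with its own standard metric. Only boundedly many shapes of
  simplices occur, so $K[n]$ is $C$-bilipschitz to $K$ scaled by $n$. Scaling
  by $n$ divides the norm of a $p$-form by $n^p$, and $p=w-\ell+1$. Hence, up
  to constant factors in $L$,
  \begin{equation} \label{eq:rescale}
    \ph \text{ is $(L,r)$-bounded on }K \iff \ph \text{ is $(L/n,nr)$-bounded on }K[n].
  \end{equation}

  We construct integers $n_j \leq L$, numbers $L_j \geq L$, and MC elements
  $\ph_j$ which are $(L_j,1/n_j)$-bounded on $K$ and equal to $\ph$ on $K'$.
  Start with $n_0=1$, $L_0=L$ and $\ph_0=\ph$. Given these data for some $j$,
  let
  \[R=\lfloor (L/n_j)^{1/m} \rfloor, \qquad n_{j+1}=Rn_j,\]
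  and stop if $R=1$. Otherwise, put $M=CL_j/n_j \geq R^m$. By
  \eqref{eq:rescale}, $\ph_j$ has weighted norm at most $M$ on $K[n_j]$. On
  $K'$ it is $(L,1/L)$-bounded and $n_{j+1} \leq L$, so it is $(M,1/R)$-bounded
  on $K'[n_j]$. Apply Lemma \ref{lem:step} on $K[n_j]$ and use
  \eqref{eq:rescale} again. We get $\ph_{j+1}=e^\lambda\cdot\ph_j$ as required,
  with
  \[L_{j+1} \leq C(\log L)^CL_j.\]
  The slices of the homotopy $e^{t\lambda}\cdot\ph_j$ are
  $(CL_{j+1},1/n_j)$-bounded on $K$. In particular, their weighted norm on $K$
  is at most $CL_{j+1}$.

  Since $R \geq (L/n_j)^{1/2m}$, each step multiplies the logarithm of $L/n_j$
  by at most $1-1/2m$. So we stop after $J \leq C\log\log L$ steps, with
  $L_J \leq \theta(L)$ and $n_J>2^{-m}L$. The components of $\ph_J$ have size
  at most $L_J^p(2^mL_J/L)^{\ell-1}$. As $\ell-1 \leq p$, this gives
  $\Dil\ph_J \leq 2^mL_J^2/L \leq \theta(L)$.
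\end{proof}

\section{The product formula} \label{S:product}

We prove a lifting property of the map \eqref{eq:comparison} which is stronger than Theorem \ref{main:product}. As in \cite[\S7]{BMW}, we treat a family of maps as a single map by stretching the parameter space.

\begin{thm} \label{thm:lifting}
  Let $(Z,Z')$ be a simplicial pair, $F:Z \times X \to Y$ a Lipschitz map whose
  slices are homotopic to $f$, and $x:Z \to O_f(L)$ a Lipschitz map. Suppose
  that $\Lip F_z \leq L$ and $x(z)=\kappa(F_z)$ for all $z \in Z'$. Then there
  is a Lipschitz map $F':Z \times X \to Y$ such that:
  \begin{enumerate}[(i)]
  \item $F'$ is homotopic to $F$ relative to $Z' \times X$, and its slices are
    $\theta(L)$-Lipschitz;
  \item $z \mapsto \kappa(F'_z)$ is homotopic to $x$ relative to $Z'$, inside
    $O_f(\theta(L))$.
  \end{enumerate}
  Here $\theta$ depends only on $X$, $Y$ and $\dim Z$.
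\end{thm}
\begin{proof}
  Precompose $F$ and $x$ with a piecewise linear self-map of $Z$ which is
  homotopic to the identity relative to $Z'$ and collapses a neighborhood $N$
  onto $Z'$. Then the hypotheses on $Z'$ hold on all of $N$. Choose a Lipschitz
  function $\chi:Z \to [0,1]$ which is $0$ on $Z'$ and $1$ outside $N$. Let $g$
  be the gauge transformation that Proposition \ref{prop:kappa}(ii) assigns to
  $F^*\omega$ and $\chi$. The Lipschitz map
  \[u:Z \to U, \qquad u(z)=\sigma(x(z))\,\sigma(\kappa(F_z))^{-1},\]
  is also a gauge transformation on $Z \times X$, and it is trivial over $N$.
  Put $\ph=ug\cdot F^*\omega$. This is homotopic to $F^*\omega$ relative to
  $Z' \times X$. Outside $N$ we have $\ph_z=x(z)$, while over $N$ the slices
  are controlled by Proposition \ref{prop:kappa}(ii). Thus
  \[\lVert\ph_z\rVert \leq CL \quad\text{and}\quad \kappa(\ph_z)=x(z) \qquad\text{for all }z \in Z.\]

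  We have no control of $\ph$ or $F$ in the directions of $Z$, and none is
  needed. Triangulate $K=Z[n] \times X$ without adding vertices, and let
  $K'=Z'[n] \times X$. The standard metric on $K$ is $C$-bilipschitz to the
  product metric. As $n \to \infty$, every component of $\ph$ which involves a
  direction of $Z$ tends to zero in norm, and so do the derivatives of $F$ in
  those directions. So for large $n$ we have $\lVert\ph\rVert \leq CL$ on $K$,
  the map $F$ is $CL$-Lipschitz on $K'$, and $\Dil(\ph|_{K'}) \leq CL$.

  Apply Theorem \ref{thm:reduction} and then Theorem \ref{thm:shadow}. Their
  constants do not depend on $n$. We obtain $F'$ as in (i), together with a
  homotopy $\Phi$ from $\ph$ to $F'^*\omega$ relative to $K'$. Its restrictions
  $\Phi_{t,z}$ to the copies of $X$ have weighted norm at most $\theta(L)$. By
  Proposition \ref{prop:kappa}, $(t,z) \mapsto \kappa(\Phi_{t,z})$ is the
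  homotopy required in (ii).
\end{proof}

\begin{proof}[Proof of Theorem \ref{main:product}]
  Embed $Y$ in a Euclidean space as a Lipschitz neighborhood retract. Given a
  continuous family of $L$-Lipschitz maps, interpolate linearly on a fine
  subdivision of the parameter space and retract. This makes the family jointly
  Lipschitz, by a homotopy in $\Lip_{CL}(X,Y)$ which is itself jointly
  Lipschitz wherever the family was. So at the cost of a constant factor we may
  use Lipschitz singular simplices throughout. These also compute the homology
  of $\Map(X,Y)_f \times O_f(L)$, since $O_f(L)$ is a manifold.

  Write $M_L$ and $N_L$ for the two modules in the statement. The map
  \eqref{eq:comparison} induces $k:M_L \to N_{CL}$. Apply Theorem
  \ref{thm:lifting} to a complex $Z$ carrying an $i$-cycle, with
  $Z'=\emptyset$. It shows that every class in $N_L$ becomes, in
  $N_{C\theta(L)}$, the image under $k$ of a class in $M_{\theta(L)}$. Next
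  apply it to a pair carrying an $(i+1)$-chain and its boundary. It shows that
  a class in $M_L$ whose image vanishes in $N_{L'}$, where $L' \geq CL$, itself
  vanishes in $M_{\theta(L')}$.

  So choosing a preimage under $k$ gives, after enlarging $\theta$, a
  well-defined homomorphism $N_L \to M_{\theta(L)}$. It commutes with the
  structure maps, and its composites with $k$ are structure maps.
\end{proof}

\section{Long bars} \label{S:long}

\subsection{Counting and locating them}

\begin{proof}[Proof of Theorem \ref{main:finite}]
  The set of pairs $(x,y)$ with $x \in \MC(\fh)$ and $y \in U \cdot x$ is
  semialgebraic, and so is the continuous map
  $(x,y) \mapsto (x,\lVert y \rVert)$. By Hardt's theorem
  \cite[Theorem 9.3.2]{BCR}, this map is a trivial fibration over each piece of
  a finite semialgebraic partition of $\MC(\fh) \times \RR$. The pieces cut
  each line $\{x\} \times \RR$ at boundedly many points. Between consecutive
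  cut points, the inclusions of sublevel sets of $U \cdot x$ are homotopy
  equivalences. The sublevel sets form a semialgebraic family, so their Betti
  numbers are uniformly bounded. Hence the barcode of every orbit has at most
  $b$ bars, for some $b=b(X,Y)$, and their endpoints are cut points. Since the
  orbit is contractible, exactly one bar is infinite. For $O_f$ this bar has
  degree $0$ and is born at $L_f$.

  By the K\"unneth formula, the barcode of $\Map(X,Y)_f \times O_f$ in degree
  $i$ consists of $\dim H_j(\Map(X,Y)_f)$ copies of each bar of $O_f$ of degree
  $i-j$. Now reparametrize $L$ so that the error function of Theorem
  \ref{main:product} becomes a unit translation. The modules are q-tame
  \cite[\S2]{BMW}, so the isometry theorem \cite{CSGO} applies. It matches all
  bars of length greater than a constant, moving their endpoints by at most a
  constant. This gives (i) and (ii), for a larger $\theta$.

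  Along a polynomial curve $x(N)$, the cut points are semialgebraic functions
  of $N$. So each of those that are at least $1$ is asymptotic to a multiple of
  a rational power of $N$. Since $\theta(L)=L^{1+o(1)}$, (iii) follows.
\end{proof}

\subsection{Maps to symmetric spaces}

\begin{proof}[Proof of Theorem \ref{main:symmetric}]
  Symmetric spaces satisfy the hypothesis \cite[Ch.~X--XI]{GHV} and are
  scalable, so it suffices to prove the first statement. By Theorem
  \ref{main:product}, it is enough to show that every Lipschitz map
  $x:Z \to O_f(L)$ is nullhomotopic in $O_f(CL)$. Fix $x_0 \in O_f(L)$. The MC
  element $\ph=\sigma(x)\sigma(x_0)^{-1}\cdot x_0$ on $Z \times X$ has slices
  $x(z)$, and it is homotopic to the constant family $x_0$. We will find such a
  homotopy whose restrictions to the copies of $X$ have weighted norm at most
  $CL$. Applying $\kappa$ then finishes the proof.

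  Write $H^*(Y)=\Lambda W/(P_1,\ldots,P_r)$, with a regular sequence of
  relations. Then $Y$ is formal, with Sullivan model
  \[\mathcal M=\Lambda W \otimes \Lambda(u_1,\ldots,u_r), \qquad dW=0, \quad du_j=P_j.\]
  Give each basis element $v$ of $W$ the weight $\deg v$, and $u_j$ the weight
  $\deg P_j$. Both $\mathcal M$ and $C^*(\fg)$ map to $H^*(Y)$ by
  weight-preserving quasi-isomorphisms. The lifting lemma therefore gives a
  homotopy equivalence between them in which all maps and homotopies preserve
  weight. Composing with these changes weighted norms by at most a constant
  factor. So we may regard $\ph$ and $x_0$ as homomorphisms out of
  $\mathcal M$.

  Put $\alpha_v=x_0(v)$. By the homotopy lifting property, a homotopy $\Phi$
  from $x_0$ to $\ph$ can be deformed relative to its ends so that it is linear
  on $W$. That is, $\Phi(v)=\alpha_v+d(t\xi_v)$ for some forms $\xi_v$ on
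  $Z \times X$. The slices of $\Phi(v)$ are then $O(L^{\deg v})$ by convexity.
  Fix $u=u_j$ and $P=P_j$, let $w=\deg P$, and set
  \[T(\xi)=\sum_v \xi_v\int_0^1 \frac{\partial P}{\partial v}(\alpha+\tau\,d\xi)\,d\tau, \qquad\text{so that}\quad dT(\xi)=P(\alpha+d\xi)-P(\alpha).\]
  The form $\Phi(u)-x_0(u)-T(t\xi)$ is closed and vanishes at $t=0$, so it is
  exact.

  Restrict to the slice over $(t,z)$. There $d\xi_v=O(L^{\deg v})$, so we can
  write $\xi_v=\xi'_v+\xi''_v$, with $\xi'_v=O(L^{\deg v})$ and $\xi''_v$
  closed. Consequently
  \[\Phi_{t,z}(u)=t\sum_v\xi''_v\,\frac{\partial P}{\partial v}(\alpha)+O(L^w)+\text{an exact form}.\]
  The forms $\xi''_v$ may be very large, but the first term is linear in $t$.
  At $t=1$ the left side is $O(L^w)$. It follows that $\Phi_{t,z}(u)$ is
  $O(L^w)$ modulo exact forms for every $t$.

  It remains to remove the exact part. Apply Lemma \ref{lem:contraction} to an
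  admissible subcomplex with zero differential, so that $\pi$ kills exact forms
  on $X$. Replace $\Phi(u)$ by
  \[\Phi(u)-ds\Phi(u)=\pi\Phi(u)+s\Phi(P).\]
  The result is still a homomorphism, and the slices of its value on $u$ are
  $O(L^w)$. At $t=0$ and $t=1$ the slices of $s\Phi(u)$ and of its differential
  were already $O(L^w)$. So the new ends are joined to the old ones by linear
  homotopies with the same bound.
\end{proof}

\section{Examples with prescribed landscapes} \label{S:examples}

\subsection{Computing the orbits}
Let $Y=S^3 \vee S^3$. Its Lie model is free on generators $a$ and $b$ of degree $-2$ and weight $3$, with $\partial=0$. Let $B$ be a complex obtained by attaching $4$-cells to a wedge of $2$-spheres, and let $X=B \times S^3$. The example of \cite{BMW} is the case $B=\CC P^2$. Define
\[Q:H^2(B;\RR) \to H^4(B;\RR), \qquad Q(\xi)=\xi^2/2.\]
By attaching the cells along sums of Hopf maps and Whitehead products, we can make $Q$ any finite list of integer quadratic forms.

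\begin{prop} \label{prop:orbits}
  For every $c$ in a lattice in $H^4(B;\RR)$, there is a map $f:X \to Y$ whose
  filtered orbit is equivalent, with constants independent of $c$, to
  $H^2(B;\RR)$ filtered by
  \[h_c(\xi)=\max\bigl\{1,\lvert\xi\rvert^{1/6},\lvert Q(\xi)-c\rvert^{1/9}\bigr\}.\]
\end{prop}
\begin{proof}
  Let $A_B \subset \Omega^*B$ be spanned by $1$, representatives of bases of
  $H^2$ and $H^4$, the products of the chosen $2$-forms, and primitives for a
  basis of the exact $4$-forms so obtained. Since $\dim B=4$, this is an
  admissible subalgebra. Let $\eta$ be a form of integral $1$ on $S^3$, and
  take $A_\ell=A_B \otimes \Lambda(\eta)$ for all $\ell$. We identify
  cohomology classes of $B$ with their chosen representatives.

  The projection to $S^3$ followed by the first inclusion $\iota_1$ has the
  orbit of $\eta a$. Alter this map on a disk in each $7$-cell by a multiple of
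  the Whitehead product $[\iota_2,[\iota_2,\iota_1]]$. By Lemma
  \ref{lem:difference} and the remark after it, this adds a top-degree form
  times $[b,[b,a]]$. Gauge transformations leave such a term alone. So, for
  every $c$ in a lattice, we get a map whose orbit contains
  \[x_c=\eta a-c\eta[b,[b,a]].\]

  An element of $\fh^0$ has the form
  $\lambda=\xi b+\xi'a+\gamma[b,a]+\zeta$, where $\xi,\xi' \in A_B^2$,
  $\gamma \in A_B^4$ and $\zeta \in A_B^3\eta \otimes \LL^3$. By
  \eqref{eq:gauge},
  \[e^\lambda\cdot x_c=\eta a+\xi\eta[b,a]+(\tfrac12\xi^2-c)\eta[b,[b,a]]+(\tfrac12\xi\xi'-\gamma)\eta[a,[b,a]]-d\zeta.\]
  So the orbit consists of all the elements
  \[\eta a+\xi\eta[b,a]+c'\eta[b,[b,a]]+c''\eta[a,[b,a]]\]
  with $c',c'' \in A_B^4$ and $[c']=Q(\xi)-c$. Move $c''$ linearly to $0$, and
  $c'$ linearly to the chosen representative of its class. This deformation
  retraction increases the weighted norm by at most a constant factor. On its
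  image the norm is comparable to $h_c(\xi)$, since $[b,a]$ has weight $6$ and
  $[b,[b,a]]$ has weight $9$.
\end{proof}

\begin{ex}
  Let $B$ be the connected sum of $d+1$ copies of $\CC P^2$, so that
  $Q(\xi)=\lvert\xi\rvert^2/2$, and take $c$ close to $N^{12}$. For
  $N \ll L \ll N^{4/3}$ the sublevel sets of $h_c$ are spherical shells in
  $\RR^{d+1}$, and afterwards they are balls. So this component has a bar of
  degree $d$ which lasts from about $N$ to about $N^{4/3}$, and no long bars in
  lower degrees. The case $d=0$ recovers \cite[Theorem E]{BMW}.
\end{ex}

\subsection{Arbitrary polynomials}

\begin{proof}[Proof of Theorem \ref{main:universal}]
  Write $P=\sum_\mu P_\mu\mu$, where $\mu$ runs over all monomials in
  $y$ and $\delta$ of degree at most $\max\{1,\deg P\}$. Introduce one variable
  $\xi_\mu$ for each, including $\mu=1$, and consider the equations
  \[\xi_1^2=1, \quad \sum_u\xi_{y_u}^2=1, \quad \xi_1\xi_{\delta_j}=\delta_j, \quad \xi_1\xi_{\mu\nu}-\xi_\mu\xi_\nu=0, \quad \xi_1\sum_\mu P_\mu\xi_\mu=0.\]
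  They have the form $Q(\xi)=c_\delta$, where $Q$ is a list of integer
  quadratic forms which does not depend on $\delta$. Let $B$ realize $Q$.

  For $y \in S^d$, the two points $\pm(\mu(y,\delta))_\mu$ satisfy all the
  equations but the last, which they miss by $\lvert P(y,\delta) \rvert$.
  Conversely, suppose that $\lvert Q(\xi)-c_\delta\rvert \leq t$, with $t$
  smaller than a constant. Then $\xi_1=\pm1+O(t)$. Let $y \in S^d$ be the
  normalization of $\pm(\xi_{y_u})_u$, with the same sign. By induction on the
  degree of $\mu$, we have $\xi_\mu=\pm\mu(y,\delta)+O(t)$. Hence
  $P(y,\delta)=O(t)$, and the segment from $\xi$ to $\pm(\mu(y,\delta))_\mu$
  satisfies the equations up to $O(t)$. So for small $t$ the sets
  $\{\lvert Q-c_\delta\rvert \leq t\}$ are uniformly bounded, and they form a
  filtration equivalent to
  $S^0 \times \{y \in S^d : \lvert P(y,\delta)\rvert \leq t\}$.

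  Apply Proposition \ref{prop:orbits} with a lattice point
  $c=N^{12}c_\delta+O(1)$, and put $t=L^9/N^{12}$. Up to constant factors in
  $L$, the condition $h_c(N^6\xi)<L$ says that
  \[\lvert\xi\rvert \leq (L/N)^6 \quad\text{and}\quad \lvert Q(\xi)-c_\delta\rvert \leq t.\]
  For $CN \leq L \leq N^{4/3}/C$, the number $t$ is small and the first
  condition follows from the second. This proves the main statement. For
  $L \leq N/C$ the two conditions are incompatible, since
  $\lvert c_\delta\rvert \geq 1$. For $L \geq N^{4/3}$ we have
  $\lvert c \rvert \leq CL^9$, and scaling $\xi$ to zero contracts
  $\{h_c<L\}$ inside $\{h_c<CL\}$.
\end{proof}

\begin{ex} \label{ex:complex}
  Let $K$ be a simplicial complex with vertices $0,\ldots,d$, and let
  \[P(y)=\sum_{\tau \notin K}\prod_{u \in \tau}y_u^2,\]
  where $\tau$ runs over the nonempty sets of vertices which are not faces. The
  zero set of $P$ in $S^d$ retracts onto a copy of $K$, by taking absolute
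  values of the coordinates. For small $t$, the set $\{P \leq t\}$ deformation
  retracts onto the zero set \cite[\S9.3]{BCR}. So by Theorems
  \ref{main:product} and \ref{main:universal}, there is a $7$-complex $X$ such
  that, for all large $N$, a copy of $\tilde H_*(K;\ZZ)$ appears in the
  homology of $\Lip_{CN}(X,S^3 \vee S^3)$, survives injectively up to
  $L=N^{4/3}/C$, and is dead by $L=CN^{4/3}$.
\end{ex}

\begin{thebibliography}{BMW}

\bibitem[BK]{BK} S.~Basu and N.~Karisani, \emph{Persistent homology of semi-algebraic sets}, arXiv:2202.09591.

\bibitem[BGM]{BGM} A.~Berdnikov, L.~Guth and F.~Manin, \emph{Degrees of maps and multiscale geometry}, Forum Math. Pi \textbf{12} (2024), e2; arXiv:2207.12347.

\bibitem[BM]{scal} A.~Berdnikov and F.~Manin, \emph{Scalable spaces}, Invent. Math. \textbf{229} (2022), 1055--1100; arXiv:1912.00590.

\bibitem[Ber]{Berg} A.~Berglund, \emph{Rational homotopy theory of mapping spaces via Lie theory for $L_\infty$-algebras}, Homology Homotopy Appl. \textbf{17} (2015), 343--369.

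\bibitem[BMW]{BMW} J.~Block, F.~Manin and S.~Weinberger, \emph{Persistent homology of function spaces}, arXiv:2505.16907.

\bibitem[BCR]{BCR} J.~Bochnak, M.~Coste and M.-F.~Roy, \emph{Real algebraic geometry}, Springer, 1998.

\bibitem[CSGO]{CSGO} F.~Chazal, V.~de Silva, M.~Glisse and S.~Oudot, \emph{The structure and stability of persistence modules}, Springer, 2016.

\bibitem[Che]{Chen} K.-T.~Chen, \emph{Iterated path integrals}, Bull. Amer. Math. Soc. \textbf{83} (1977), 831--879.

\bibitem[Dup]{Dup} J.~Dupont, \emph{Simplicial de Rham cohomology and characteristic classes of flat bundles}, Topology \textbf{15} (1976), 233--245.

\bibitem[EG]{EG} H.~Edelsbrunner and D.~Grayson, \emph{Edgewise subdivision of a simplex}, Discrete Comput. Geom. \textbf{24} (2000), 707--719.

\bibitem[FHT]{FHT} Y.~F\'elix, S.~Halperin and J.-C.~Thomas, \emph{Rational homotopy theory}, Springer, 2001.

\bibitem[Get]{Getz} E.~Getzler, \emph{Lie theory for nilpotent $L_\infty$-algebras}, Ann. of Math. \textbf{170} (2009), 271--301.

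\bibitem[GM]{GM} W.~Goldman and J.~Millson, \emph{The deformation theory of representations of fundamental groups of compact K\"ahler manifolds}, Publ. Math. IH\'ES \textbf{67} (1988), 43--96.

\bibitem[GHV]{GHV} W.~Greub, S.~Halperin and R.~Vanstone, \emph{Connections, curvature, and cohomology}, vol.~III, Academic Press, 1976.

\bibitem[Gr1]{GrMS} M.~Gromov, \emph{Metric structures for Riemannian and non-Riemannian spaces}, Birkh\"auser, 1999.

\bibitem[Gr2]{GrQHT} M.~Gromov, \emph{Quantitative homotopy theory}, Prospects in mathematics (Princeton, 1996), Amer. Math. Soc., 1999, 45--49.

\bibitem[HS]{HS} S.~Halperin and J.~Stasheff, \emph{Obstructions to homotopy equivalences}, Adv. Math. \textbf{32} (1979), 233--279.

\bibitem[Laz]{Laz} A.~Lazarev, \emph{Maurer--Cartan moduli and models for function spaces}, Adv. Math. \textbf{235} (2013), 296--320.

\bibitem[Ma1]{PCDF} F.~Manin, \emph{Plato's cave and differential forms}, Geom. Topol. \textbf{23} (2019), 3141--3202.

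\bibitem[Ma2]{PW} F.~Manin, \emph{Positive weights and self-maps}, arXiv:2108.02173.

\end{thebibliography}
\end{document}
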